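\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\V}[1]{\bm{#1}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Learning a Local Symmetry Exactly from One Noisy Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a neural network can learn the $Z_2$ gauge symmetry exactly, for every lattice size $L\ge3$ and dimension $d\ge2$. The network is told nothing about loops or gauge transformations. It sees only same-orbit pairs, with each coupling corrupted with probability $p<1/2$. After training it identifies the orbit of every instance, Polyakov loops included, and fixes the gauge. At confidence $1-\delta$ the number of pairs needed is of order $\lceil(1-2p)^{-8}L^{-d}\ln(1/\delta)\rceil$, which is optimal. On a large lattice one pair is enough. We also determine which translation-invariant local symmetries of Ising variables can be learned from one noisy pair, and show that the others require exponentially many. Finally, one noisy pair suffices for a polynomial-time algorithm to learn the orbits of any finite gauge group.
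\end{abstract}

\maketitle

Neural networks are now a routine tool for lattice models~\cite{CM}, and they work best when they respect the symmetries of the problem. A gauge symmetry is usually built into the layers~\cite{Luo,Favoni}, or removed by feeding the network with Wilson loops~\cite{Rayat}. Both methods presuppose that the symmetry is known. Networks that search for an unknown symmetry also exist~\cite{KS,SymGAN,AtlasD}, but their success is assessed numerically.

Decelle, Martin-Mayor and Seoane~\cite{DMS} proposed a sharp test. The spin glass $\mathcal H=-\sum_{\langle\V x,\V y\rangle}J_{\V x\V y}\sigma_{\V x}\sigma_{\V y}$, with $J_{\V x\V y}=\pm1$ on a periodic lattice of side $L$, is invariant under
\begin{equation}\label{eq:gauge}
J_{\V x\V y}\to\epsilon_{\V x}J_{\V x\V y}\epsilon_{\V y},\qquad
\sigma_{\V x}\to\epsilon_{\V x}\sigma_{\V x},\qquad \epsilon_{\V x}=\pm1 .
\end{equation}
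The task is to learn from examples whether two instances $\V J,\V J'$ lie in the same gauge orbit. Comparing plaquettes is not enough. The \emph{line transformation}, which flips all couplings between $x_1=0$ and $x_1=1$, preserves the plaquettes but reverses the Polyakov loops that wind in direction~1.

In Ref.~\cite{DMS}, kernels shaped like plaquettes and Polyakov loops, together with a data set enriched in line transformations, gave almost perfect accuracy for $L=5$ and $10$. The required training set grew with $L$, mainly because of the Polyakov loops. An autoencoder for $L\le8$ was trained on $10^5$ to $8\times10^5$ instances with gauge-fixed targets. Its outputs for two instances of one orbit still differed in about $3\%$ of the free couplings.

The closest rigorous results come from coding theory, since the transformations~\eqref{eq:gauge} form a binary linear code. Without noise, a code can be learned by Gaussian elimination~\cite{HSW}. Codes of length $n$ defined by sparse parity checks can be recovered from $O(\log n)$ noisy words~\cite{CT}, and sparse checks are also used to reconstruct convolutional codes~\cite{Tixier}. Lucas and Krotov~\cite{LK} recently proved that a thresholded associative memory learns random sparse codes from $O(\log n)$ clean words. The gauge code, however, is not defined by sparse checks. A classifier that tests only invariants of fewer than $L$ couplings accepts every line transformation.

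Here we give a network that solves the problem of Ref.~\cite{DMS} exactly, with a training set that \emph{shrinks} as $L$ grows. The idea is to deduce the Polyakov loops instead of measuring them. Local invariants can be read from noisy data. The local moves that preserve them generate the transformations~\eqref{eq:gauge}. The invariants of those moves on the torus then include the winding loops. This works even at noise levels where the data carry exponentially little information on the Polyakov loops. All our results are analytic, and the proofs are in the Appendices.

\medskip
{\bf Description of the data set--}
Since the symmetry is unknown to the network, we describe the whole class of candidates. Each site of $\Z_L^d$ carries $q$ Ising variables, $n=qL^d$ in total. For couplings, $q=d$. A \emph{pattern} is a finite set of variables. We identify it with its indicator vector over $\F$, and with the configuration that equals $-1$ exactly on it. We write $S+\V x$ for a translate of $S$, and $J_S=\prod_{i\in S}J_i$. Flipping the pattern $v$ preserves $J_S$ exactly when the overlap $|S\cap v|$ is even.

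A \emph{local symmetry} $M$ is the $\F$-span of all translates of finitely many patterns on $\Z^d$, called moves. Wrapping $M$ on the torus gives a group of flips $\Gamma=\Gamma_L(M)$. The \emph{local invariants} $M^\perp$ are the finite patterns on $\Z^d$ that have even overlap with all of $M$. We call $M$ \emph{closed} if
\begin{equation}
M^{\perp\perp}=M ,
\end{equation}
that is, if every finite flip preserving the local invariants is a symmetry. This condition is familiar for multidimensional convolutional codes~\cite{FV} and stabilizer codes~\cite{Haah}.

Let $B$ be the window formed by the $m=qr^d$ variables at the sites $\{0,\dots,r-1\}^d$. We say that $M$ has \emph{type} $(r,w)$ if $M$ is spanned by translates of patterns in $B$, and $M^\perp$ by translates of patterns in $B$ with at most $w$ elements. Every local symmetry has some type. For $d\ge2$ the gauge symmetry is closed and has type $(2,4)$ (Appendix~\ref{app:alg}).

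The data set consists of $N$ independent pairs $\{\V J,\V J'\}$ with
\begin{equation}
J'_i=J_i\,\gamma_i\,\xi_i .
\end{equation}
Here $\V J$ has any distribution, $\gamma$ is uniform in $\Gamma$, and each $\xi_i$ equals $-1$ with probability $p<1/2$, all independently. We put $\rho=1-2p$ and $K_i=J_iJ'_i$. For the gauge symmetry and $p=0$, these are the same-orbit pairs of Ref.~\cite{DMS}. We use no pairs from different orbits and no gauge-fixed targets.

\medskip
{\bf Construction of the network--}
We use multiplicative units~\cite{DR,MJ} and sign-gradient descent~\cite{sign}. At each step a weight moves by a fixed amount against the sign of its derivative, and is clipped to its range. A weight with zero derivative does not move.

The basic component is a \emph{block} of width $k$. It is a stack of fully connected layers
\begin{equation}\label{eq:unit}
h_i(\V z)=\prod_{j=1}^k\left(\frac{1+z_j}{2}+u_{ij}\frac{1-z_j}{2}\right),\qquad u_{ij}\in[-1,1],\quad i=1,\dots,k .
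\end{equation}
The block is trained to be insensitive to a list of flips $v_1,\dots,v_T$, with one layer per flip. Let $\V z$ be the image of $v_t$ under the first $t-1$ layers. Layer $t$ starts from $u_{ij}=\pm(j-\frac12)/k$, with the minus sign only for $i=j$. It takes $k$ steps of size $1/k$ on the loss
\begin{equation}\label{eq:loss}
\mathcal L=\sum_i\,[1-h_i(\V z)] ,
\end{equation}
which vanishes when $v_t$ and the empty pattern have the same image. Its weights are then rounded to $\pm1$ and frozen. Each output of a trained block is the product of some set of inputs. We call that set its \emph{filter}.

The network has three stages, and the filters of each stage are the training examples of the next.
\begin{enumerate}
\item A convolutional layer acts on $\V K$, with one channel for each nonempty $S\subset B$. Let $A_S$ be the average of $K_{S+\V x}$ over sites and training pairs. Each channel has a gate $a_S\in[0,1]$, initially $0$. We take one step of size $1$ on the penalized correlation loss $\sum_Sa_S(\tau-A_S)$, where
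\begin{equation}\label{eq:tau}
\tau=\sqrt{\frac{2D\ln(2^m/\delta)}{NL^d}},\qquad D=(4r-3)^d .
\end{equation}
This opens the channels with $A_S>\tau$. It is a weight-shared version of the thresholding in Ref.~\cite{LK}.
\item A block of width $m$ is trained on the nonempty patterns $(S+\V x)\cap B$, for all open $S$ and $\V x\in\Z^d$. Its filters are the \emph{learned moves}.
\item A block of width $n$ is trained on all translates of the learned moves on the torus. We write $F(\V J)$ for its output.
\end{enumerate}
The classifier answers ``same orbit'' when $F(\V J)=F(\V J')$.

It is known that gradient training of purpose-built networks can emulate algorithms~\cite{AS}. We will show that the rule above carries out Gaussian elimination. The tolerance to noise comes from the arrangement of the stages, in which elimination never touches the data.

\medskip
{\bf Results for the classifying network--}
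Our main result is the following.

\begin{theorem}\label{th:main}
Let $M$ be closed and of type $(r,w)$. Let $L\ge2r-1$, $0\le p<1/2$ and $0<\delta<1$. Suppose that
\begin{equation}\label{eq:N}
NL^d>8D\,\rho^{-2w}\ln(2^m/\delta).
\end{equation}
Then, with probability at least $1-\delta$ over the data set, the following holds for all $\V J,\V J'$ simultaneously: $F(\V J)$ lies in the orbit of $\V J$, and $F(\V J)=F(\V J')$ if and only if $\V J$ and $\V J'$ lie in the same orbit. For $p=0$ the factor $8$ can be replaced by $2$. For fixed $d,q,r$, training takes $O(Nn+n^4)$ operations.
\end{theorem}

The trained network thus makes no error on any noiseless test set, including that of Ref.~\cite{DMS}. For the square lattice, $m=8$ and $D=25$. At $\delta=0.01$ and $p=0$ the condition is $NL^2\ge508$. Hence $21$ pairs suffice for $L=5$, six for $L=10$, and one for $L\ge23$. With $p=0.1$, one pair suffices for $L\ge111$. Since the third stage uses no data, moves learned at one size also serve at every larger size.

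The network uses neither $p$ nor $w$, and $r$ need not be known either. Take $\delta=1/L$ and the largest $r$ with $qr^d\le\log_2L$. The right side of Eq.~\eqref{eq:N} is then $O(\log^2L)$ and there are at most $L$ channels, which gives the following.

\begin{corollary}\label{cor:one}
With this choice of $r$ and $\delta$, the network learns every closed local symmetry, at every $p<1/2$, from one pair. It does so in polynomial time and with probability at least $1-1/L$, for all sufficiently large $L$.
\end{corollary}

\medskip
{\bf Fixing the gauge without targets--}
The map $F$ selects one instance in each orbit. Which one depends only on the order of the inputs. Label the links $(\V x,\mu)$, and list them by direction $\mu$ and then lexicographically by site.

\begin{corollary}\label{cor:comb}
For the gauge symmetry, under the hypotheses of Theorem~\ref{th:main} and with the same probability, $F(\V J)$ is for every $\V J$ the unique instance in its orbit that equals $+1$ on the tree
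\begin{equation}\label{eq:comb}
\{(\V x,\mu):\ x_1=\dots=x_{\mu-1}=0,\ \ 0\le x_\mu\le L-2\}.
\end{equation}
\end{corollary}

For $d=2$ this is the comb gauge that the autoencoder of Ref.~\cite{DMS} was trained to approximate. The other $(d-1)L^d+1$ outputs take all possible values and label the orbits one to one. They are therefore a binary latent representation of the smallest possible size.

\medskip
{\bf Limits for any learning method--}
The next two theorems apply to all algorithms, whatever their running time. They also cover the different-orbit pairs of Ref.~\cite{DMS}, because a learner can produce those from same-orbit pairs by applying the extra flips itself.

\begin{theorem}\label{th:low}
Let $d\ge2$, $L\ge4$ and $\delta<1/4$.

(a) Suppose that an algorithm distinguishes the gauge symmetry from the symmetry generated by all single flips, with error probability at most $\delta$ in each case. Then
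\[
NL^d\ge\frac{\rho^{-8}}{256\,d^5}\,\ln\frac1{4\delta}.
\]

(b) For the gauge symmetry, applying a line transformation to $\V J'$ changes the law of a pair by at most $2L^d[(2d-1)\rho]^{L-1}$ in total variation.
\end{theorem}

Both symmetries in (a) are closed and of type $(2,4)$. For this type and $\delta\le1/8$, Eq.~\eqref{eq:N} is therefore optimal in $L$, $p$ and $\delta$ simultaneously, up to a factor that depends only on $d$. In particular, at fixed $\delta$, the noise that one pair can tolerate is given by $1/2-p\asymp L^{-d/8}$.

Part (b) is a form of the known loss of topological information in a noisy toric code~\cite{DKLP,SBD}. On the square lattice with $p>1/3$, exponentially many pairs are needed even to notice a line transformation. Yet our network, trained on one such pair at large $L$, detects every line transformation of a clean instance.

The assumption that $M$ is closed cannot be removed.

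\begin{theorem}\label{th:open}
Let $M$ be a local symmetry that is not closed, and let $0<p<1/2$. There are $c>0$ and $L_0$ such that, for all large multiples $L$ of $L_0$, the orbits of $M$ differ from those of the closed symmetry $M^{\perp\perp}$, and any algorithm that distinguishes the two with probability $2/3$ needs $N\ge e^{cL}$ pairs.
\end{theorem}

With Corollary~\ref{cor:one} this gives a dichotomy. No method that learns the closed symmetries from noisy pairs can learn any further local symmetry, at all large sizes, from subexponentially many.

\medskip
{\bf Other gauge groups--}
Learning the moves first also works for non-Abelian groups, with a group-theoretic algorithm in place of the network.

\begin{theorem}\label{th:G}
Fix a finite group $G$, $d\ge2$ and $0<\rho\le1$. Draw link variables $U_{\V x\V y}\in G$ uniformly. Obtain $\V U'$ by a uniformly random gauge transformation $U_{\V x\V y}\to g_{\V x}U_{\V x\V y}g_{\V y}^{-1}$, and then resample each link uniformly, independently with probability $1-\rho$. There is an algorithm that receives this one pair, but neither $\rho$ nor the multiplication table of $G$, and that decides gauge equivalence correctly for all inputs, with probability tending to $1$ as $L\to\infty$. It runs in time polynomial in $L$.
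\end{theorem}

\medskip
{\bf Conclusions--}
The growth of the training set observed in Ref.~\cite{DMS} is not inherent to gauge symmetry. A network that assumes only locality, translation invariance and an action by sign flips learns the orbits and the comb gauge exactly, from an optimal number of noisy pairs.

The guarantees concern product units trained layer by layer from the stated initialization. We claim nothing about end-to-end training of a ReLU network. The first stage has $2^m-1$ channels, a number independent of $L$ for fixed $r$, but large for large windows. If $w$ is known, the same proof works with only the channels $|S|\le w$. A gradient-trained version of Theorem~\ref{th:G}, and its analogue for continuous groups, remain open.

\appendix

\section{Local symmetries and basic examples}\label{app:alg}

We use the polynomial formalism of Refs.~\cite{FV,Haah}. Patterns on $\Z^d$ form the module $R^q$ over $R=\F[X_1^{\pm1},\dots,X_d^{\pm1}]$, where monomials act by translation. Since $R$ is Noetherian, every submodule is finitely generated. Thus $M^\perp$ and $M^{\perp\perp}$ are again local symmetries, and every $M$ has a type.

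Let a bar denote $X_\mu\to X_\mu^{-1}$, and put $\langle u,v\rangle=\sum_{a=1}^q\bar u_av_a$. The coefficient of $X^{\V y}$ in $\langle u,v\rangle$ is the parity of the overlap of $u+\V y$ with $v$. Hence $M^\perp$ is the orthogonal complement of $M$ for this form. Over the fraction field $Q$ of $R$ the form is Hermitian and nondegenerate, so every subspace equals its double complement. Clearing denominators gives $QM^\perp=(QM)^\perp$, and therefore
\begin{equation}\label{eq:sat}
M^{\perp\perp}=QM\cap R^q=\{v:\ fv\in M\text{ for some nonzero }f\in R\}.
\end{equation}
In particular $M^{\perp\perp}$ is closed. Since $R$ has unique factorization, a symmetry generated by one nonzero move is closed exactly when the components of that move have no common non-unit factor.

\begin{itemize}
\item {\bf Gauge symmetry.} The move flips the $2d$ links at a site, and equals $(1+X_1^{-1},\dots,1+X_d^{-1})$. Its components are coprime for $d\ge2$. The local invariants are the finite sets of links with even degree at each site. These are sums of closed loops, and on $\Z^d$ every closed loop is a sum of plaquettes. The move and the plaquettes fit in a window with $r=2$, so the type is $(2,4)$.
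\item {\bf A fractal symmetry.} The move $(1+X_1+X_2+X_3,\ 1+X_1X_2+X_2X_3+X_3X_1)$ of Haah's cubic code~\cite{Haah} has coprime components, so Theorem~\ref{th:main} applies.
\item {\bf A symmetry that is not closed.} For $q=1$, the move $1+X_1$ flips two neighbors in a row. It conserves the product along each row, but has no nonzero local invariant.
\end{itemize}

\section{Additional details on the training}

\subsection{Blocks}

For a subspace $W\subset\F^k$, let $P(W)$ be the set of positions that occur as the first nonzero coordinate of a vector of $W$. By row reduction, $|P(W)|=\dim W$. A coset of $W$ contains at most one vector that vanishes on $P(W)$, because the difference of two distinct ones would begin at a position of $P(W)$.

\begin{lemma}\label{lem:block}
Train a block on $v_1,\dots,v_T$, and let $W$ be their span. In $\F$ notation, the block maps each $z$ to the unique element of $z+W$ that vanishes on $P(W)$. Its filters span the orthogonal complement of $W$ in $\F^k$.
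\end{lemma}

\begin{proof}
First consider one layer, and let $b$ be the set on which its training input equals $-1$. Then $h_i=\prod_{j\in b}u_{ij}$. Weights with $j\notin b$ do not move. If $b$ is empty, rounding gives the identity map.

Otherwise let $j_*=\min b$. For $j\in b$ we have $\partial\mathcal L/\partial u_{ij}=-h_i/u_{ij}$. So these weights all move away from zero when $h_i>0$, and all move towards zero when $h_i<0$. There are two cases.
\begin{itemize}
\item If $i\notin b$, then $h_i>0$ initially, and no sign ever changes.
\item If $i\in b$, then $h_i<0$ initially. No sign changes during the first $j_*-1$ steps. At step $j_*\le k$ the weight $u_{ij_*}$ changes sign. The others keep their signs, with magnitudes $(j-j_*-\frac12)/k>0$. From then on $h_i>0$, and no sign changes again.
\end{itemize}
After rounding, unit $i$ is the product of the inputs $j$ with $u_{ij}=-1$. In $\F$ notation the layer is therefore
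\begin{equation}\label{eq:layer}
z\mapsto z+z_{j_*}b .
\end{equation}

Now let $W_t$ be the span of $v_1,\dots,v_t$, and let $\Phi_t$ be the map computed by the first $t$ layers. We show by induction that $\Phi_tz$ lies in $z+W_t$ and vanishes on $P(W_t)$. This is clear for $t=0$. At step $t$, the vector $b=\Phi_{t-1}v_t$ lies in $v_t+W_{t-1}$ and vanishes on $P(W_{t-1})$. If $b=0$, then $W_t=W_{t-1}$ and $\Phi_t=\Phi_{t-1}$. If $b\neq0$, then $j_*\in P(W_t)\setminus P(W_{t-1})$, so $P(W_t)=P(W_{t-1})\cup\{j_*\}$ by counting dimensions. The map~\eqref{eq:layer} adds an element of $W_t$, keeps the coordinates in $P(W_{t-1})$, and sets coordinate $j_*$ to zero. This completes the induction.

Finally, $\Phi_T$ is linear with kernel $W$. The filters are the rows of its matrix, so they span the orthogonal complement of $W$.
\end{proof}

\subsection{Pooled averages}

We need the following bound, due to Janson~\cite{Janson}.

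\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_T\in[-1,1]$ be divided into $D$ classes, each consisting of mutually independent variables. The probability that their average exceeds its mean by at least $\tau$ is at most $e^{-\tau^2T/(2D)}$. The same holds for deviations below the mean.
\end{lemma}

\begin{proof}
Let $Z_c$ be the centered sum over class $c$. H\"older's inequality and Hoeffding's lemma give
$\mathbb E\,e^{s\sum_cZ_c}\le\prod_c(\mathbb E\,e^{sDZ_c})^{1/D}\le e^{s^2DT/2}$.
Apply Markov's inequality with $s=\pm\tau/D$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{First stage.} Choose moves $g_a\subset B$ whose translates span $M$, and put $\Delta=\{-(r-1),\dots,r-1\}^d$. On $\Z^d$, a pattern $S\subset B$ can meet $g_a+\V y$ only if $\V y\in\Delta$. The points of $\Delta$ are distinct modulo $L$, because $L\ge2r-1$. Hence $S$ has even overlap with all of $\Gamma$ if and only if $S\in M^\perp$. A nontrivial character of $\Gamma$ has mean zero, so
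\begin{equation}
\mathbb E A_S=\begin{cases}\rho^{|S|}&\text{if }S\in M^\perp,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

A uniform $\gamma\in\Gamma$ is obtained by applying each move $g_a+\V y$ independently with probability $1/2$. Attach that random choice to the site $\V y$, and each $\xi_i$ to its own site. Then $K_{S+\V x}$ depends only on the random variables attached to $\V x+\Delta$. Each such set meets at most $D-1$ of the others. A greedy coloring therefore splits the $NL^d$ terms of $A_S$ into $D$ classes, within which the terms depend on disjoint sets of independent variables. By Lemma~\ref{lem:conc} and Eq.~\eqref{eq:tau}, a deviation of $A_S$ by $\tau$ in a given direction has probability at most $\delta/2^m$.

Equation~\eqref{eq:N} says that $2\tau<\rho^w$. A union bound, with one direction for each $S$, shows that with probability at least $1-\delta$:
\begin{itemize}
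\item[(i)] every open channel belongs to $M^\perp$;
\item[(ii)] every nonempty $S\subset B$ in $M^\perp$ with $|S|\le w$ is open.
\end{itemize}
If $p=0$, then $A_S=1$ for all $S\in M^\perp$, and (ii) needs only $\tau<1$. This gives the factor $2$. We assume (i) and (ii) from now on, so the translates of the open channels span exactly $M^\perp$.

\emph{Second stage.} By Lemma~\ref{lem:block}, the learned moves span the space of patterns $v\subset B$ that have even overlap with all translates of the open channels. This space is $M^{\perp\perp}\cap\F^B=M\cap\F^B$. It lies in $M$ and contains every $g_a$. Hence the translates of the learned moves on the torus span exactly $\Gamma$.

\emph{Third stage.} By Lemma~\ref{lem:block}, $F(\V J)$ is the unique element of the orbit of $\V J$ that equals $+1$ on $P(\Gamma)$. This proves both assertions about $F$.

The first stage costs $O(Nn)$ operations and the second $O(1)$. The third has at most $mL^d$ layers, each trained for $n$ steps of cost $O(n^2)$. \qed

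\subsection{Proof of Corollary~\ref{cor:comb}}

We must show that $P(\Gamma)$ is the tree~\eqref{eq:comb}. The elements of $\Gamma$ are the cuts of the lattice, that is, the sets of links leaving a set of sites. Suppose that the ends of a link $e$ are joined by earlier links. A cut meets every loop evenly, so any cut containing $e$ contains an earlier link. If the ends are not so joined, take the sites joined to one end by earlier links. Their cut begins with $e$. Thus $e\in P(\Gamma)$ exactly when earlier links do not join its ends.

The links of directions below $\mu$ connect precisely the slices of fixed $(x_\mu,\dots,x_d)$. Among the links of direction $\mu$, those with $x_1=\dots=x_{\mu-1}=0$ come first, in order of increasing $x_\mu$. They join new slices for $x_\mu\le L-2$. Every other link of direction $\mu$ closes a loop. This gives Eq.~\eqref{eq:comb}, which has $L^d-1$ links. \qed

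\section{Additional details on the lower bounds}

The instance $\V J$ is independent of $\V K$, and we give it the same law under all hypotheses. It is then enough to compare the laws of $\V K$.

We will use the following description of the noise. Put each variable in an \emph{erased} set $\Omega$ independently with probability $2p$, and let $\xi$ be uniform on the space $\F^\Omega$ of patterns contained in $\Omega$. Given $\Omega$, the pattern $\V K$ is uniform on the subspace $\Gamma+\F^\Omega$.

\subsection{Proof of Theorem~\ref{th:low}}

(a) Let $\nu$ be the law of $\V K$ for the gauge symmetry. For the other symmetry the law $\nu_0$ is uniform. The Fourier expansion of the density is $\nu(\V K)/\nu_0(\V K)=\sum_S\rho^{|S|}K_S$, where $S$ runs over the sets of links with even degree at every site. Each such $S$ is a union of link-disjoint simple cycles $C$. By Jensen's inequality and Parseval's identity, the relative entropy obeys
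\[
\mathrm{KL}(\nu\|\nu_0)\le\ln\sum_S\rho^{2|S|}\le\ln\prod_C\left(1+\rho^{2|C|}\right)\le L^d\sum_{\ell\ge4}(2d\rho^2)^\ell .
\]
In the last step we used that all cycles have length at least $4$, and that there are at most $L^d(2d)^\ell$ of length $\ell$.

If $\rho^2\le1/(4d)$, the right side is at most $32d^4\rho^8L^d$. Otherwise, $\mathrm{KL}(\nu\|\nu_0)\le n\ln2\le d(4d)^4\rho^8L^d$. In both cases $\mathrm{KL}(\nu\|\nu_0)\le256d^5\rho^8L^d$.

The Bretagnolle--Huber inequality~\cite{Tsybakov} states that the two error probabilities of a test on $N$ independent samples add up to at least $\frac12e^{-N\,\mathrm{KL}(\nu\|\nu_0)}$. Hence $N\,\mathrm{KL}(\nu\|\nu_0)\ge\ln(1/4\delta)$, which is the claim.

(b) Let $\lambda$ be the pattern flipped by the line transformation. Given $\Omega$, the two laws coincide if $\lambda\in\Gamma+\F^\Omega$. This holds when every unerased simple cycle has even overlap with $\lambda$, since $\lambda$ then agrees with a cut on the unerased links.

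A cycle with odd overlap winds around the torus, so it contains a self-avoiding path of $L-1$ links. There are at most $2dL^d(2d-1)^{L-2}\le2L^d(2d-1)^{L-1}$ such paths. Each is unerased with probability $\rho^{L-1}$, and a union bound concludes. \qed

\subsection{Proof of Theorem~\ref{th:open}}

Write $\Gamma'=\Gamma_L(M^{\perp\perp})\supset\Gamma$.

\emph{The orbits differ.} Choose $v\in M^{\perp\perp}\setminus M$, and let $E=R^q/M$. Let $\mathfrak m$ be a maximal ideal containing the annihilator of the class of $v$ in $E$. Krull's theorem~\cite{AM} states that each element of $\bigcap_j\mathfrak m^jE$ is annihilated by an element of $1+\mathfrak m$. So the class of $v$ lies outside $\mathfrak m^jE$ for some $j$.

By the Nullstellensatz $R/\mathfrak m$ is a finite field, so $R/\mathfrak m^j$ is a finite ring. Let $L_0$ be the order of its group of units. If $L_0$ divides $L$, then $X_\mu^L-1\in\mathfrak m^j$ for all $\mu$. Hence $v\notin M+\sum_\mu(X_\mu^L-1)R^q$. This says that the image of $v$ on the torus lies in $\Gamma'\setminus\Gamma$.

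\emph{The data are nearly the same.} Given $\Omega$, the two laws of $\V K$ coincide if $\Gamma'\subset\Gamma+\F^\Omega$. Fix one of finitely many nonzero generators $v$ of $M^{\perp\perp}$, and let $L$ be large. We show in three steps that
\begin{equation}\label{eq:goal}
\Pr\left(v\notin\Gamma+\F^\Omega\right)\le2^{-\lfloor c_vL\rfloor}
\end{equation}
for some $c_v>0$. Let $y_{\V x}$ be the class of the translate $v+\V x$ in $\F^n/\Gamma$.

\emph{Step 1: the $y_{\V x}$ span a small space.} By Eq.~\eqref{eq:sat}, $fv\in M$ for some $f\ne0$. After multiplying $f$ by a monomial, we may assume that its lexicographically largest exponent is $\V0$. Choose $\ell\ge1$ so that all its exponents lie in $[-\ell,\ell]^d$. For $\V x\in[\ell,L-1-\ell]^d$, the relation $X^{\V x}fv\in M$ expresses $y_{\V x}$ as a sum of vectors $y_{\V x'}$ with $\V x'\in[0,L-1]^d$ lexicographically smaller. The remaining sites therefore suffice to span, and
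\[
\dim\mathrm{span}\{y_{\V x}\}\le\kappa L^{d-1},\qquad\kappa=2d\ell .
\]

\emph{Step 2: a sparse random set of them spans $y_{\V0}$.} We use an averaging argument familiar from erasure decoding of transitive codes~\cite{RM}. Let $A$ contain each site independently with probability $\alpha$. Let $\pi$ be the probability that $y_{\V x}$ is not in the span of $\{y_{\V x'}:\V x'\in A,\ \V x'\neq\V x\}$. It does not depend on $\V x$, because $\Gamma$ is translation invariant.

The vectors $y_{\V x}$ with $\V x\in A$ that have this property are linearly independent. Taking the expectation of their number gives $\alpha L^d\pi\le\kappa L^{d-1}$. For $\alpha=2\kappa/L$ we obtain $\pi\le1/2$.

A random set of density $\theta$ can be coupled so as to contain $s=\lfloor\theta L/(2\kappa)\rfloor$ independent sets of density $2\kappa/L$. It therefore fails to span $y_{\V0}$ with probability at most $2^{-s}$.

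\emph{Step 3: the noise supplies such a set.} For each site $\V x$ and each variable $i\in v+\V x$, toss an independent coin with success probability $2p/|v|$. Mark $i$ if one of its coins succeeds. A variable has at most $|v|$ coins, so variables are marked independently with probability at most $2p$. We may thus couple $\Omega$ to contain all marked variables.

Let $A$ be the set of sites $\V x$ all of whose $|v|$ coins succeed. It contains each site independently with probability $\theta=(2p/|v|)^{|v|}$, and $v+\V x\subset\Omega$ for every $\V x\in A$. If these sites span $y_{\V0}$, then $v\in\Gamma+\F^\Omega$. Step~2 now gives Eq.~\eqref{eq:goal} with $c_v=\theta/(2\kappa)$.

Summing Eq.~\eqref{eq:goal} over the generators and their translates, the laws of one pair differ by at most $L^d\sum_v2^{-\lfloor c_vL\rfloor}$ in total variation. For large $L$ this is below $\frac13e^{-cL}$, for some $c>0$. For $N$ pairs the distance is at most $N$ times larger, while success with probability $2/3$ under both hypotheses requires distance at least $1/3$. \qed

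\section{Additional details on finite gauge groups}

We prove Theorem~\ref{th:G}. Put $a=|G|+2$ and take $L\ge2a+2$. Consider the cubes of sites $I=\{-1,0,1\}^d$ and $C=\{-a,\dots,a\}^d$. The links of a cube are those with both ends in it.

\emph{The algorithm.} A \emph{candidate} $\phi$ consists of one permutation of the alphabet for each link of $I$. Let $\hat\nu$ be the empirical law of $(\V U,\V U')$ on the links of $C$, taken over all translates of $C$. Accept $\phi$ if
\[
|\hat\nu(\V u,\V u')-\hat\nu(\V u,\phi\V u')|\le2L^{-d/4}\qquad\text{for all }\V u,\V u' .
\]
Let $\hat\Gamma$ be the group generated by the translates of the accepted candidates. The number of candidates and of entries of $\hat\nu$ is independent of $L$.

\emph{Which candidates are accepted.} Let $\nu$ be the true law on $C$. By Lemma~\ref{lem:conc} with $D=(4a+1)^d$, all entries of $\hat\nu-\nu$ are at most $L^{-d/4}$ in absolute value, with probability tending to $1$. Since $\nu$ does not depend on $L$, for large $L$ the accepted candidates are then exactly those that leave $\nu$ invariant.

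On one link, the noise acts on laws as a linear map with eigenvalues $1$ and $\rho$, and it commutes with all permutations of the alphabet. So the full noise map is invertible and commutes with $\phi$. Hence $\phi$ preserves $\nu$ if and only if it preserves the noiseless law. In that law $\V u$ is uniform, and $\V u'$ is uniform on the orbit of $\V u$ under the gauge transformations of $C$. Thus $\phi$ is accepted exactly when it maps each of these orbits to itself. In particular, all gauge transformations at the origin are accepted.

\emph{Accepted candidates preserve the orbits on the torus.} Let $\phi$ be accepted, and let $\V U$ be any configuration on the torus. The graph $H$ induced on $C\setminus I$ is connected. It contains $|G|$ independent plaquettes, so at least $|G|$ of its links lie outside a spanning tree. Define a configuration $\V u$ on $C$ as follows. It agrees with $\V U$ on all links touching $I$. It equals the identity on a spanning tree of $H$. On the other links of $H$ it takes every value of $G$.

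We have $\phi\V u=g\cdot\V u$ for some gauge transformation $g$ of $C$. Since $\phi$ does not alter the links of $H$, the tree forces $g$ to be constant on $C\setminus I$, and the other links force that constant to be central. A constant central transformation acts trivially, so we may assume $g=1$ on $C\setminus I$. Extend $g$ by the identity to the torus. On links touching $I$ we have $\phi\V U=g\cdot\V U$, because $\V U=\V u$ there. All other links are unchanged on both sides. So $\phi\V U$ is gauge equivalent to $\V U$.

It follows that $\hat\Gamma$ contains all gauge transformations and preserves every gauge orbit. Its orbits are therefore the gauge orbits.

\emph{Deciding equivalence.} The group $\hat\Gamma$ permutes the $dL^d|G|$ points (link, value). Two configurations $\V U,\V U'$ are equivalent exactly when some element maps $(e,U_e)$ to $(e,U'_e)$ for every link $e$. Given generators of a permutation group, Sims's stabilizer-chain method decides in polynomial time whether some element maps one given sequence of points to another~\cite{Seress}. \qed

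\end{document}
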